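# Uniqueness of the Krawtchouk chain and fractional dynamic localization in arbitrary ac-driven finite chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact quantum recurrence is studied for a particle on a finite tight-binding chain with arbitrary hopping rates under an ac force. Longhi showed that the Krawtchouk chain recurs exactly on a dense set of driving amplitudes (fractional dynamic localization). Here all finite chains are classified. At every frequency, the number of amplitudes in a given interval that yield recurrence within $M$ periods grows like $M^2$ for Krawtchouk and three-site chains, and is $O(M^\varepsilon)$ for every $\varepsilon>0$ for any other chain. In the latter case, outside a countable set of frequencies, the interval contains only finitely many amplitudes of exact recurrence, however long the recurrence time. The Krawtchouk chain is also the only one whose quasi energies collapse exactly at infinitely many amplitudes. If the waveform can be shaped, on the other hand, both ordinary and fractional dynamic localization are exact in every finite chain, at every frequency, with finitely many harmonics.

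## 1. Introduction

An ac force of suitable amplitude brings every wave packet on an infinite tight-binding lattice back to its initial shape once per period. This effect, dynamic localization (DL), was discovered by Dunlap and Kenkre [1] and traced by Holthaus to a collapse of the quasi energy band [2]. It has been seen in curved waveguide arrays and shaken optical lattices [3], and it remains exact in some semi-infinite inhomogeneous lattices [4,5]. In finite chains the collapse is usually found to be imperfect [2,6], and for arbitrary hopping rates DL has been regarded as an approximate, high-frequency effect [5]. The recurrence theorem [7] guarantees only approximate revivals.

The known exception is the Krawtchouk chain of perfect state transfer [8], whose driven dynamics is a higher-spin representation of a two-level problem [9]. Longhi [10] showed that, for a dense set of amplitudes, every state of this chain revives exactly after an integer number $M$ of periods, and named the effect fractional DL. More recently, Anand and co-workers gave arithmetic criteria that decide whether a given Floquet matrix with algebraic entries recurs exactly [11,12]. These criteria apply to one matrix at a time. They do not tell which continuously driven chains share the behavior found in [10].

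In this work we answer that question for arbitrary hopping rates and a class of waveforms that includes the sinusoid. The quasi energies trace a curve as the amplitude varies. We prove that this curve is a straight line for Krawtchouk and three-site chains, and is transcendental for all other chains, at every frequency. Exact recurrences are rational points of the curve, so they are abundant in the first case and rare in the second. The strategy of combining transcendence with the point counting of Bombieri, Pila and Wilkie [13,14] is borrowed from Pila and Zannier [15]. We then show that additional driving parameters restore exact DL and fractional DL in any chain.

Section 2 introduces the model and derives two strong-forcing forms of the propagator. The classification is proved in Sec. 3, properties (i)–(iv). Section 4 treats several driving parameters, properties (v) and (vi). Conclusions and open points are given in Sec. 5.

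## 2. ac-driven finite chains and the strong-forcing limit

The chain has $L=N+1\ge2$ sites, and its Hamiltonian is ($\hbar=1$)
$$
\hat H(t)=-(K+K^\dagger)+F(t)X,\qquad K=\sum_{n=0}^{N-1}\kappa_n|n+1\rangle\langle n|,\qquad X=\sum_{n=0}^Nn|n\rangle\langle n| .\tag{1}
$$
The hopping rates $\kappa_n>0$ are arbitrary, and we set $\kappa_{-1}=\kappa_N=0$. The Krawtchouk chain is the case
$$
\kappa_n=\nu\sqrt{(n+1)(N-n)},\tag{2}
$$
which includes every two-site chain. The force has period $T=2\pi/\omega$ and the form
$$
F(t)=F_0\,\phi'(\omega t),\qquad \phi(0)=0,\qquad \phi(\tau+\pi)=-\phi(\tau).\tag{3}
$$
We assume that $\phi$ is real and smooth and has a single critical point $\tau_0$ in $[0,\pi]$, with $\phi(\tau_0)=1$ and $\phi''(\tau_0)=-q<0$. The force $F_0\cos\omega t$ corresponds to $\phi=\sin\tau$.

Put $\tau=\omega t$, $\Gamma=F_0/\omega$ and $a=1/\omega$. After multiplication by $e^{i\Gamma\phi X}$, the state obeys
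$$
\frac{d\psi}{d\tau}=i\mathcal H\psi,\qquad \mathcal H=a\,(hK+h^{-1}K^\dagger),\qquad h=e^{i\Gamma\phi(\tau)}.\tag{4}
$$
Let $W$ and $U$ be the propagators of Eq. (4) over $[0,\pi]$ and $[0,2\pi]$. Both are entire functions of $(\Gamma,a)$ with unit determinant, and $U$ is the Floquet operator. Let $C=(-1)^X$, and let a bar denote entrywise complex conjugation. For real parameters, Eq. (3) gives
$$
U=C\overline WC\,W .\tag{5}
$$
Thus $U=(C\overline W)(CW)$ is similar to $\overline U=(CW)(C\overline W)$. The elementary symmetric functions $e_k(U)$ of the eigenvalues are therefore real, with $e_{L-k}=e_k$. The spectrum is determined by the real vector $p=(e_1,\dots,e_{\lfloor L/2\rfloor})$.

At fixed $\omega$, Rellich's theorem [16] lets us write the eigenvalues of $U$ as $e^{-i\theta_j(\Gamma)}$, with each $\theta_j$ real-analytic on the whole real axis. The quasi energies are $\theta_j/T$. We speak of *exact recurrence of order $M$* when $M$ is the least positive integer for which $U^M$ is a multiple of the identity $\mathbb 1$. Order one is ordinary DL, and higher orders are fractional DL. Since $\det U=1$, recurrence of order $M$ implies $LM\theta_j\in2\pi\mathbb Z$ for all $j$.

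Below, the constants in error terms depend only on the chain, the frequency and the waveform, unless an interval or an exponent is also specified.

*Complex amplitudes.* Let $\Gamma=x+iy$ with $x\ge1$, $y\ge0$ and $e^y\le\sqrt x$. On $[0,\pi]$ write $\phi=1-u^2$, so that $d\tau=g(u)\,du$ with $g$ smooth on $[-1,1]$ and $g(0)=\sqrt{2/q}$. Both $e^{i\Gamma\phi}$ and $e^{i\Gamma(1-\phi)}$ have modulus at most one. Removing the range $|u|<|\Gamma|^{-1/2}$ and integrating by parts shows that their integrals over any subinterval are $O(|\Gamma|^{-1/2})$. Hence, for $0\le\tau\le\pi$,
$$
\beta_+(\tau)=\int_0^\tau h=O(x^{-1/2}),\qquad \beta_-(\tau)=\int_0^\tau h^{-1}=O(1),\qquad \int_0^\pi|h^{-1}|=O\!\left(\frac{e^y}{\sqrt{1+y}}\right),\tag{6}
$$
the last bound being a Gaussian estimate. Writing $g=g(0)+ug_1(u)$, integrating the second term by parts and using the Fresnel integral for the first, we also get
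$$
b\equiv\beta_-(\pi)=\sqrt{\frac{2\pi}{q\Gamma}}\;e^{-i(\Gamma-\pi/4)}\left[1+O(|\Gamma|^{-1/2})\right].\tag{7}
$$

The substitution $\psi=e^{ia\beta_+K}e^{ia\beta_-K^\dagger}\chi$ turns Eq. (4) into
$$
\frac{d\chi}{d\tau}=iah^{-1}e^{-ia\beta_-K^\dagger}\left(e^{-ia\beta_+K}K^\dagger e^{ia\beta_+K}-K^\dagger\right)e^{ia\beta_-K^\dagger}\chi .
$$
By Eq. (6), the norm of this generator has integral $O(\eta)$ over $[0,\pi]$, where
$$
\eta=\frac{e^y}{\sqrt{x(1+y)}},\qquad x^{-1/2}\le\eta\le1 .
$$
Gronwall's inequality gives $W=e^{iabK^\dagger}+O(\eta)$. In the second half period $K$ and $K^\dagger$ exchange roles, so
$$
U=e^{iabK}\,e^{iabK^\dagger}+O(\eta).\tag{8}
$$
In particular $U\to\mathbb 1$ as $\Gamma\to+\infty$ along the real axis. We fix the additive multiples of $2\pi$ in $\theta_j$ by requiring $\theta_j\to0$ in this limit.

*Real amplitudes.* For large real $\Gamma$ we need a finer estimate. It is a multilevel form of the Landau–Zener picture of DL [9,17]. Let $\tau_*$ be $0$ or $\pi$, let $\tau$ lie between $\tau_*$ and $\tau_0$, and put $\beta(\tau)=\int_{\tau_*}^\tau h$ and $\zeta=|\tau-\tau_0|$. We have $\beta=O(\Gamma^{-1/2})$ throughout, and two integrations by parts give
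$$
\beta=\frac{h}{i\Gamma\phi'}+O(\Gamma^{-1}+\Gamma^{-2}\zeta^{-3})\qquad(\zeta\ge\Gamma^{-1/2}).\tag{9}
$$
Since $\phi'=-q(\tau-\tau_0)+O(\zeta^2)$, it follows for both choices of $\tau_*$ that
$$
\int_{\tau_*}^{\tau_0}|\beta|^2d\tau=O(\Gamma^{-3/2}),\qquad \int_{\tau_*}^{\tau_0}\mathrm{Im}(\beta\bar h)\,d\tau=-\frac{\ln\Gamma}{2q\Gamma}+O(\Gamma^{-1}).
$$

Now set $\psi=e^{iB}\chi$ with $B=a(\beta K+\bar\beta K^\dagger)$. As $dB/d\tau=\mathcal H$, the anti-Hermitian generator for $\chi$ is
$$
\tfrac12[B,\mathcal H]+O(|\beta|^2)=ia^2\,\mathrm{Im}(\beta\bar h)\,Z+O(|\beta|^2).
$$
Here $Z=[K,K^\dagger]$ is diagonal, with entries $\kappa_{n-1}^2-\kappa_n^2$. Denote by $B_0$ and $B_\pi$ the values of $B(\tau_0)$ for the two choices of $\tau_*$. Joining the two propagators at $\tau_0$ gives
$$
W=e^{i\gamma_\pi Z}e^{-iB_\pi}e^{iB_0}e^{-i\gamma_0Z}+O(\Gamma^{-3/2}),\tag{10}
$$
where $\gamma_0$ and $\gamma_\pi$ both equal $\gamma+O(\Gamma^{-1})$, with $\gamma=a^2\ln\Gamma/(2q\Gamma)$.

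We have $B_0-B_\pi=a(\bar bK+bK^\dagger)$. Terms of second order in $B_0$ and $B_\pi$ have no matrix elements between adjacent sites. Therefore
$$
W_{n+1,n}=ia\kappa_n\bar b\,e^{i\gamma d_n}+O(\Gamma^{-3/2}),\qquad W_{n,n+1}=ia\kappa_nb\,e^{-i\gamma d_n}+O(\Gamma^{-3/2}),\tag{11}
$$
with $d_n=2\kappa_n^2-\kappa_{n-1}^2-\kappa_{n+1}^2$. By Eq. (5) and unitarity,
$$
\|U-\mathbb 1\|=\|CWC-W^{\top}\|\ \ge\ 2a\kappa_n\left|\mathrm{Re}\!\left(\bar b\,e^{i\gamma d_n}\right)\right|-O(\Gamma^{-3/2})\tag{12}
$$
for each bond $n$. The numbers $d_n$ also govern the dynamical Lie algebras studied in [18]. They are all equal exactly when $\kappa_n^2$ is a quadratic in $n$ vanishing at $-1$ and $N$, that is, for the Krawtchouk chain.

## 3. Quasi-energy spectrum and uniqueness of the Krawtchouk chain

Fix $\omega$. We call the quasi energy curve $\theta(\Gamma)=(\theta_1,\dots,\theta_L)$ *algebraic* if every two of its components satisfy a nonzero polynomial relation with constant coefficients. Equivalently, the $\theta_j$ generate a field of transcendence degree at most one over $\mathbb C$. We assume that the curve is algebraic and derive the consequences for the hopping rates in four steps.

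*Step 1: reduction to a polynomial matrix.* Take $\delta_0>0$ small, and let $\mathcal D$ be the connected region $y\ge0$, $e^y\le\delta_0\sqrt x$. By Eqs. (7) and (8), $\|U-\mathbb 1\|\le1/2$ on $\mathcal D$. The principal logarithm $\ln U$ is thus analytic on a connected neighborhood of $\mathcal D$.

For large real $\Gamma$, $\mathrm{tr}(\ln U)^k=\sum_j(-i\theta_j)^k$. Any two of these traces therefore satisfy a nonzero polynomial relation. By the identity theorem, the relation holds throughout $\mathcal D$.

For small $s>0$ choose
$$
x_l=2\pi l+\frac{3\pi}4,\qquad e^{y_l}=\frac sa\sqrt{\frac{qx_l}{2\pi}}.
$$
These points lie in $\mathcal D$ for large integers $l$. As $l\to\infty$, $iab\to s$ and $\eta\to0$. Hence $U$ tends to
$$
G(s)=e^{sK}e^{sK^\dagger},\tag{13}
$$
and the same relations hold between the traces of the powers of $\ln G(s)$.

For real $s$ the matrix $G$ is positive definite. Its eigenvalues are $\lambda_j=e^{\ell_j(s)}$, with $\ell_j$ real-analytic on $\mathbb R$ [16] and $\ell_j(0)=0$. The relations between the power sums of the $\ell_j$ extend to all real $s$. Each $\ell_j$ is algebraic over the field of these power sums, so the $\ell_j$ too generate a field of transcendence degree at most one.

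*Step 2: the spectrum of $G$ at large $s$.* Put $\sigma=s^2$ and
$$
\rho_k=\frac{\kappa_{k-1}^2}{k(L-k)}\quad(1\le k\le N),\qquad R_n=\rho_1\cdots\rho_n,\qquad R_0=1.
$$
The chain is of Krawtchouk type exactly when all $\rho_k$ are equal. Let $K_0$ be the matrix $K$ of Eq. (2) with $\nu=1$. Then $sK=\Lambda K_0\Lambda^{-1}$, where $\Lambda$ is diagonal with entries $s^n\sqrt{R_n}$. The Cauchy–Binet formula gives
$$
e_k(G)=\sum_{\mathcal A,\mathcal B}c_{\mathcal A\mathcal B}\,\frac{\prod_{n\in\mathcal A}R_n\sigma^n}{\prod_{n\in\mathcal B}R_n\sigma^n}.\tag{14}
$$
Here $\mathcal A$ and $\mathcal B$ run over the $k$-element sets of sites, and $c_{\mathcal A\mathcal B}$ is the squared minor of $e^{K_0}$ with rows $\mathcal A$ and columns $\mathcal B$. This coefficient does not depend on the hopping rates, and Eq. (14) is a polynomial in $\sigma$.

Let $1\le k\le N$. The highest power is $\sigma^{D_k}$ with $D_k=k(L-k)$. It comes only from $\mathcal A=\{L-k,\dots,N\}$ and $\mathcal B=\{0,\dots,k-1\}$, whose weight is
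$$
P_k=\frac{R_{L-k}\cdots R_N}{R_0\cdots R_{k-1}} .
$$
The next power comes from exactly two terms. Either $k-1$ is replaced by $k$ in $\mathcal B$, or $L-k$ is replaced by $L-k-1$ in $\mathcal A$. Their weights are $P_k/\rho_k$ and $P_k/\rho_{L-k}$, and their coefficients $c_{\mathcal A\mathcal B}$ agree by the mirror symmetry of $K_0$.

The coefficients can be read off from the case $K=K_0$. There $G$ is the spin-$N/2$ representation of a unimodular $2\times2$ matrix of trace $2+\sigma$. If $\lambda=\sigma+2+O(\sigma^{-1})$ is the larger eigenvalue of that matrix, then $e_k(G)=\lambda^{D_k}[1+O(\lambda^{-2})]=\sigma^{D_k}[1+2D_k/\sigma+O(\sigma^{-2})]$. For a general chain we conclude that
$$
e_k(G)=P_k\,\sigma^{D_k}\left[1+\frac{D_k}{\sigma}\left(\frac1{\rho_k}+\frac1{\rho_{L-k}}\right)+O(\sigma^{-2})\right].\tag{15}
$$

Order the eigenvalues decreasingly. From $\lambda_1\cdots\lambda_k\le e_k\le\binom Lk\lambda_1\cdots\lambda_k$ and $\det G=1$, we see that $\lambda_k$ is of exact order $\sigma^{L+1-2k}$. The eigenvalues are thus distinct at large $s$, and we label the analytic branches in this order. Consecutive ratios are $O(\sigma^{-2})$, so $e_k=\lambda_1\cdots\lambda_k[1+O(\sigma^{-2})]$. For $S_k=(\ell_1+\dots+\ell_k)/D_k$ this gives
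$$
S_k=\ln\sigma+\frac{\ln P_k}{D_k}+\frac1\sigma\left(\frac1{\rho_k}+\frac1{\rho_{L-k}}\right)+O(\sigma^{-2}).\tag{16}
$$

*Step 3: the logarithms are proportional.* Let $Y$ be $S_k-S_1$ minus its limit as $s\to\infty$, so that $Y=O(1/\sigma)$. By Step 1, $\mathcal P(S_1,Y)=0$ for some nonzero polynomial $\mathcal P$.

Suppose $Y\not\equiv0$. Dividing out powers of $Y$, we may assume $\mathcal P(\cdot,0)\not\equiv0$. But $\mathcal P(S_1,0)=\mathcal P(S_1,0)-\mathcal P(S_1,Y)$ is bounded by a power of $\ln\sigma$ times $1/\sigma$. It thus tends to zero while $S_1\to\infty$, which is impossible for a nonzero polynomial. (This is an elementary case of Ax's theorem [19].)

Hence $S_k-S_1$ is constant, and it vanishes at $s=0$. Writing $\ell$ for the common value of the $S_k$, we obtain
$$
\ell_j(s)=(L+1-2j)\,\ell(s).\tag{17}
$$

Equation (16) now shows that neither $\ln P_k/D_k$ nor $1/\rho_k+1/\rho_{L-k}$ depends on $k$. Write $P_k=v^{D_k/2}$, which also holds for $P_0=P_L=1$. The definition of $P_k$ gives $\rho_k\rho_{L-k}=P_k^2/(P_{k-1}P_{k+1})$, and this equals $v$. The sum and the product of $\rho_k$ and $\rho_{L-k}$ are then both independent of $k$:
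$$
\{\rho_k,\rho_{L-k}\}=\{r+\delta,\ r-\delta\},\qquad v=r^2-\delta^2 .\tag{18}
$$
If $L$ is even, the choice $k=L/2$ gives $\delta=0$, and the chain is of Krawtchouk type.

*Step 4: odd number of sites.* Let $N=2m\ge4$ and $w=2\cosh2\ell$. By Eq. (17), $\mathrm{tr}\,G=\sinh(L\ell)/\sinh\ell$ and $\mathrm{tr}\,G^2/\mathrm{tr}\,G=\cosh(L\ell)/\cosh\ell$. Therefore
$$
(w+2)\left(\frac{\mathrm{tr}\,G^2}{\mathrm{tr}\,G}\right)^2-(w-2)(\mathrm{tr}\,G)^2=4 .
$$
The coefficient of $w$ is nonzero for $\ell>0$, so $w$ is a rational function of $\sigma$. Moreover, $\mathrm{tr}\,G$ is a monic polynomial in $w$ with leading terms $w^m+w^{m-1}$. Since $\mathrm{tr}\,G$ is a polynomial in $\sigma$, $w$ has no finite pole. Equations (16) and (18), with $\ell(0)=0$, then fix it completely:
$$
w=v\sigma^2+4r\sigma+2.\tag{19}
$$

On the other hand, summing the squared entries of $e^{sK}$ gives
$$
\mathrm{tr}\,G=\sum_{0\le n\le n'\le N}\binom{n'}{n}\binom{N-n}{n'-n}\rho_{n+1}\cdots\rho_{n'}\,\sigma^{n'-n}.\tag{20}
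$$
Choose the sign of $\delta$ so that $\rho_1=r+\delta$, and write $\rho_2=r+\epsilon\delta$ with $\epsilon=\pm1$. In Eq. (20), the power $\sigma^{N-2}$ comes from $(n,n')=(0,N-2)$, $(1,N-1)$ and $(2,N)$. In the polynomial in $w$, it comes only from $w^m+w^{m-1}$. Equating the two coefficients and dividing by $v^{m-2}$, we find
$$
N(N-1)(r^2+\epsilon\delta^2)+(N-1)^2v=2N(N-2)r^2+(N+1)v .
$$
With $v=r^2-\delta^2$ this reduces to
$$
\left[(N-1)\epsilon-(N-3)\right]\delta^2=0 .\tag{21}
$$
The bracket equals $2$ or $4-2N$, and neither vanishes for $N\ge4$. Hence $\delta=0$ again.

We have proved that, at any frequency,
$$
\text{the quasi energy curve is algebraic}\ \Longrightarrow\ \text{the chain is of Krawtchouk type or has three sites.}\tag{22}
$$

This is the central result of the paper. To state its consequences, fix a compact interval $\mathcal I$ of positive length. Let $\mathcal N(M)$ be the number of amplitudes $\Gamma\in\mathcal I$ that give exact recurrence of order at most $M$.

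**(i)** *For a Krawtchouk chain or any three-site chain, at every frequency, the eigenvalues of $U$ are $e^{-i(j-N/2)\vartheta(\Gamma)}$, $j=0,\dots,N$, with $\vartheta$ analytic and nonconstant. The amplitudes of exact recurrence form a countable dense set, and*
$$
\mathcal N(M)=\frac{3M^2}{2\pi^3}\int_{\mathcal I}|\vartheta'(\Gamma)|\,d\Gamma+O(M\ln M).\tag{23}
$$

For the Krawtchouk chain, the form of the spectrum follows from the spin representation of [9,10]. For three sites, a spectrum that is closed under conjugation and has product one must be $\{1,e^{\pm i\vartheta}\}$.

If $\vartheta$ were constant, the limit $U\to\mathbb 1$ would force $U\equiv\mathbb 1$. This contradicts Eqs. (7) and (12). Thus $\mathcal I$ splits into finitely many intervals on which $\vartheta$ is strictly monotonic.

Recurrence of order $M$ means that $\vartheta/2\pi$ is a reduced fraction with denominator $M$. An interval of length $z$ contains $3zM^2/\pi^2+O(M\ln M)$ reduced fractions with denominator at most $M$, which proves Eq. (23). For the Krawtchouk chain this makes the density result of [10] quantitative. It also shows that the phrase "almost every" used there must be understood in the sense of density, since the set has measure zero.

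**(ii)** *For every other chain, at every frequency and for every $\varepsilon>0$,*
$$
\mathcal N(M)=O(M^\varepsilon).\tag{24}
$$

We use the following case of the Pila–Wilkie theorem [14]. Let $\mathcal Y\subset\mathbb R^L$ be the image of a compact interval under a real-analytic map, and suppose that $\mathcal Y$ contains no infinite connected semialgebraic set. Then $\mathcal Y$ contains $O(H^\varepsilon)$ rational points whose numerators and denominators are bounded by $H$.

Take $\mathcal Y=\theta(\mathcal I)/2\pi$. An infinite semialgebraic subset of $\mathcal Y$ would have dimension one, so any two coordinates would satisfy a nonzero polynomial relation on it. Such a relation would hold at infinitely many $\Gamma\in\mathcal I$, hence identically, contrary to Eq. (22). The theorem therefore applies.

Recurrences of order at most $M$ give rational points of $\mathcal Y$ with $H=O(M)$. Each point has a bounded number of preimages, because some $\theta_j$ is nonconstant and analytic. This proves Eq. (24).

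**(iii)** *For the chains in* (ii), *there is a countable set of frequencies outside which every bounded interval contains only finitely many amplitudes of exact recurrence, all orders taken together.*

We first show that the analytic map $(\Gamma,a)\mapsto p$ has rank two somewhere. Suppose that its rank never exceeds one. At $\Gamma=0$ the eigenphases are $-2\pi aE_j$, where the $E_j$ are the eigenvalues of the Jacobi matrix $K+K^\dagger$, which are simple. For small $a_0>0$ the eigenvalues of $U$ are thus distinct near $(0,a_0)$. There the eigenphases are analytic in $(\Gamma,a)$ and define a map of the same rank as $p$.

The derivative of this map in $a$ is nonzero, so its rank is exactly one near $(0,a_0)$. By the constant rank theorem its local image is a single smooth arc. This arc must be the straight segment traced at $\Gamma=0$. The quasi energy curve at $a=a_0$ then lies on a line, contrary to Eq. (22).

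Some $2\times2$ minor $\Delta(\Gamma,a)$ of the Jacobian of $p$ is therefore not identically zero. Where $\Delta\neq0$, the map $p$ is locally injective. Exact recurrence confines $p$ to a countable set, so only countably many recurrence points have $\Delta\ne0$. Discard their values of $a$, and also the countably many values for which $\Delta(\cdot,a)\equiv0$. For each remaining $a$, all amplitudes of exact recurrence are zeros of the nonzero analytic function $\Delta(\cdot,a)$.

**(iv)** *At every frequency, the Krawtchouk chain shows ordinary DL at infinitely many amplitudes $\Gamma\ge0$. For any other chain, including those with three sites, there is $c>0$ such that*
$$
\max_j|\theta_j(\Gamma)|\ \ge\ c\,\Gamma^{-3/2}\ln\Gamma\tag{25}
$$
*for all large $\Gamma$. For such a chain and each $M$, only finitely many amplitudes $\Gamma\ge0$ give exact recurrence of order at most $M$.*

For two sites $W\in SU(2)$, and Eq. (12) shows that $U=\mathbb 1$ exactly when $\mathrm{Im}\,W_{1,0}=0$. By Eqs. (7) and (11),
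$$
\mathrm{Im}\,W_{1,0}=a\nu\sqrt{\frac{2\pi}{q\Gamma}}\,\left[\cos(\Gamma-\pi/4)+o(1)\right],
$$
which changes sign infinitely often. The spin representation carries $U=\mathbb 1$ over to every $N$.

For any other chain there are two bonds with $d_n\ne d_{n'}$. The elementary inequality
$$
|\mathrm{Re}(\bar be^{i\gamma d_n})|+|\mathrm{Re}(\bar be^{i\gamma d_{n'}})|\ge|b|\,|\sin\gamma(d_n-d_{n'})|
$$
has a right-hand side of exact order $\Gamma^{-3/2}\ln\Gamma$. Equation (12) and $\max_j|\theta_j|\ge\|U-\mathbb 1\|$ then give Eq. (25).

Since $\theta_j\to0$, recurrence of order at most $M$ at large $\Gamma$ would require all $\theta_j=0$, which Eq. (25) excludes. On a bounded interval, finiteness follows from (i) or (ii).

## 4. Fractional dynamic localization with several driving parameters

As an example, take the uniform chain $\kappa_n=\kappa$ under the force $F_0\cos\omega t$. With two or three sites it is a Krawtchouk chain. With four or more sites it obeys (ii) and (iii), and its band collapse is inexact at all large amplitudes by (iv). These restrictions concern tuning the amplitude alone. They can be removed by tuning further parameters.

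**(v)** *For any waveform (3), exact recurrence occurs on a dense subset of the $(F_0,\omega)$ half-plane for every chain with at most five sites, and for every seven-site chain with*
$$
(\kappa_0,\dots,\kappa_5)=(\alpha,\ \alpha',\ \sqrt2\alpha,\ \sqrt2\alpha,\ \alpha',\ \alpha),\qquad\alpha,\alpha'>0.\tag{26}
$$

By (i), we need only consider chains covered by (iii). For four or five sites, conjugation symmetry and $\det U=1$ show that the eigenphases are $\pm\theta_1,\pm\theta_2$ modulo $2\pi$, with an additional zero for five sites.

For Eq. (26), $K$ is a combination of the two simple root vectors of the Lie algebra $G_2$ in its seven-dimensional representation [20]. The short root acts on the site strings $(0,1)$, $(2,3,4)$ and $(5,6)$, and the long root on $(1,2)$ and $(4,5)$. Hence $U$ lies in the compact group $G_2$, and its eigenphases are $0,\pm\theta_1,\pm\theta_2,\pm(\theta_1+\theta_2)$.

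Any open set of parameters contains a smaller one on which $\Delta\ne0$ and the eigenvalue multiplicities are constant, so that the eigenphases are analytic. Since there are finitely many labelings, we can shrink it further until one labeling of the above form holds throughout. Because $p$ has rank two there, $(\Gamma,a)\mapsto(\theta_1,\theta_2)$ is a local diffeomorphism. The preimages of the points of $2\pi\mathbb Q^2$ give exact recurrence, which proves (v).

**(vi)** *For every chain and every $\omega$ there is an integer $Q$ such that the real forces built from the harmonics $\omega,3\omega,\dots,(2Q-1)\omega$ have the following properties. One of them gives exact DL, $U=\mathbb 1$. Those giving exact recurrence are dense. They remain dense when all but at most $\lfloor L/2\rfloor$ of the $2Q$ Fourier coefficients are frozen at suitable values.*

The proof combines the accessibility argument of control theory [21] with the $\pi$ phase jump used for imaging in segmented waveguide lattices [22]. Replace $\Gamma\phi$ in Eq. (4) by any real $\Phi\in L^2(0,\pi)$, extended by $\Phi(\tau+\pi)=-\Phi(\tau)$. Equation (5) still holds. For smooth $\Phi$ the force is $\omega\Phi'(\omega t)$, and $U$ is unitarily equivalent to its Floquet operator.

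Let $\mathcal H_\alpha=a(e^{i\alpha}K+e^{-i\alpha}K^\dagger)$. Let $\mathfrak g\subset\mathfrak{su}(L)$ be the Lie algebra generated by all $i\mathcal H_\alpha$, and $\mathcal G$ its connected group. A central element of $\mathfrak g$ commutes with $K$ and $K^\dagger$. It is then a polynomial in each of them, hence a scalar, hence zero. Thus $\mathfrak g$ is semisimple and $\mathcal G$ is compact.

The map $\Phi\mapsto W\in\mathcal G$ is continuously differentiable, because $\Phi\mapsto e^{i\Phi}$ is so from $L^2$ to $L^1$. If $\mathcal U(\tau)$ is the propagator from $0$ to $\tau$, the differential is given by
$$
W^{-1}\delta W=\int_0^\pi\delta\Phi(\tau)\;\mathcal U(\tau)^{-1}\,i\mathcal H_{\Phi(\tau)+\pi/2}\,\mathcal U(\tau)\,d\tau .\tag{27}
$$

Among step functions on intervals $[0,\tau_1]$ with $\tau_1<\pi/2$, choose one for which the matrices multiplying $\delta\Phi$ span a space $V$ of maximal dimension. Appending short steps cannot enlarge $V$. Hence $\mathcal U(\tau_1)V\mathcal U(\tau_1)^{-1}$ contains
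$$
e^{-iu_1\mathcal H_{\alpha_1}}\cdots e^{-iu_k\mathcal H_{\alpha_k}}\;i\mathcal H_\alpha\;e^{iu_k\mathcal H_{\alpha_k}}\cdots e^{iu_1\mathcal H_{\alpha_1}}
$$
for all phases and all small $u_1,\dots,u_k>0$. Differentiation at $u_1=\dots=u_k=0$ produces every iterated commutator of the generators, so $V=\mathfrak g$.

Extend this step function to $[0,\pi/2]$, and then to $[0,\pi]$ by $\Phi_*(\pi-\tau)=\Phi_*(\tau)+\pi$. Since $\mathcal H_{\alpha+\pi}=-\mathcal H_\alpha$, the second quarter period undoes the first. Thus $W=\mathbb 1$ at $\Phi_*$, and the differential (27) is onto there.

Trigonometric polynomials with odd harmonics are dense in $L^2(0,\pi)$. Choose $\dim\mathfrak g$ of them on whose span the differential is invertible. By the implicit function theorem, every $\Phi$ close enough to $\Phi_*$ can be corrected within this span so that $W=\mathbb 1$ and the differential remains onto. Taking $\Phi$ itself to be a trigonometric polynomial with odd harmonics, we obtain $U=\mathbb 1$ with finitely many harmonics. This defines $Q$.

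On the resulting space $\mathbb R^{2Q}$, the map $W$ is real-analytic and is a submersion at one point. It is therefore a submersion on a dense open set. Let $\Theta$ be $C$ composed with complex conjugation. Then $\Theta^2=\mathbb 1$, $\Theta$ normalizes $\mathcal G$, and Eq. (5) reads $U=(\Theta W)^2$.

In the compact Lie group $\mathcal G\cup\Theta\mathcal G$, the elements of finite order are dense. Indeed, the closure of the powers of any element is a compact abelian Lie group, in which they are dense. Since a submersion is an open map, the forces giving exact recurrence are dense in $\mathbb R^{2Q}$.

Finally, let $k\le\lfloor L/2\rfloor$ be the maximal rank of $p$ on $\mathbb R^{2Q}$. Choose $k$ coefficients with a nonzero Jacobian minor at some point, and freeze the others at that point. The minor is nonzero on a dense open subset of the resulting slice. Near any point of this subset, the constant rank theorem shows that every nearby level set of $p$ meets the slice nearby. Exact recurrence depends only on $p$, so it is dense in the slice. This completes the proof of (vi).

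## 5. Conclusion and discussion

The dense exact recurrence found in [10] has been placed in a classification of all finite chains of the form (1). When only the amplitude is tuned, the Krawtchouk chain shares this behavior with the three-site chains. For every other chain, the number of recurrences of order at most $M$ falls from order $M^2$ to $O(M^\varepsilon)$ at every frequency, and the total number in a bounded interval is finite at all but countably many frequencies. Conversely, finite size and inhomogeneous hopping do not by themselves prevent exact DL. Tuning the frequency as well restores fractional DL for up to five sites and for the family (26), and a shaped force restores both effects in any chain.

Equation (11) gives the physical reason for the imperfect collapse at strong forcing. To the accuracy of that equation, each bond is switched off at its own amplitude, displaced in proportion to $d_n\ln\Gamma/\Gamma$. Only the Krawtchouk profile makes these displacements coincide. This could be tested in curved waveguide arrays, where both the couplings and the waveform can be designed [3].

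Three points remain open. At the countably many exceptional frequencies of (iii), the bound (24) holds, but we have not excluded an infinite or even dense set of recurrence amplitudes. Property (vi) is an existence result, with no bound on the number of harmonics or on their amplitudes. Static on-site energies and longer-range hopping have not been considered.
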